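\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\U}{\square}
\newcommand{\MM}{\mathsf{M}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\DD}{\mathsf{D}}
\newcommand{\St}{\mathsf{S}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\HM}{\mathcal{H}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\Ty}{\mathsf{Ty}}
\newcommand{\Tm}{\mathsf{Tm}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\oPi}{\mathsf{Pi}}
\newcommand{\oSig}{\mathsf{Sig}}
\newcommand{\Alg}{\mathsf{Alg}}
\newcommand{\Meth}{\mathsf{Meth}}
\newcommand{\Sol}{\mathsf{Sol}}
\newcommand{\cin}{\mathsf{in}}
\newcommand{\gl}{\mathsf{gl}}
\newcommand{\inl}{\mathsf{inl}}
\newcommand{\inr}{\mathsf{inr}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\const}{\mathsf{const}}
\newcommand{\md}{\bigcirc}

\begin{document}

\title{Eliminating Univalence: Transfer of All Proofs, With or Without Descent}
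\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Eliminating Univalence}
\institute{}
\maketitle

\begin{abstract}
This article determines what has to be kept when the univalence axiom is removed
from a proof. We show that homotopy type theory, with inductive types and homotopy
colimits, is conservative over intensional type theory with function extensionality
and \emph{descent}, for all second-order statements. These include the statements
that mention no universe, and are closed under quantification over types and type
families. Neither the proofs nor the homotopy levels of the types are restricted.
Descent is itself second-order, so the axiomatization is exact, and the result fails
at third order. When large elimination is restricted, $\forall\exists$ statements
need no descent either.
\end{abstract}

\section{Introduction}\label{sec:intro}

A formal proof often uses more than its conclusion mentions. The univalence
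axiom~\cite{hottbook} is a typical case. It is an assertion about equality in the
universe, whereas most theorems proved with its help say nothing about that
equality. One would like to know when the axiom was merely convenient, and what
exactly it contributed in the remaining cases.

\begin{example}[Changing representation]\label{ex:nat}
Unary and binary natural numbers are equivalent types, so univalence carries the
induction principle of the former to the latter. Cohen, Crance and
Mahboubi~\cite{trocq} point out that a direct proof needs no axiom. Their framework,
Trocq, finds such a proof by computing how much of the equivalence each part of the
statement requires.
\end{example}

\begin{example}[Gluing a family]\label{ex:circle}
The generating loop of the circle differs from reflexivity. This statement mentions
no universe, but it is false when types are interpreted as sets, so univalence cannot
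simply be dropped from its proof. That proof uses the axiom once, to glue a family of
types over the circle from a type and an automorphism. The possibility of such
gluings is called \emph{descent}. Other proofs use much more than gluing. They treat
the universe as a space in its own right, for instance to deloop a group by its
torsors or to construct projective spaces~\cite{rpn}.
\end{example}

Two lines of work bear on this question. In type theory, parametricity
translations~\cite{bjp} have been refined into univalent parametricity~\cite{tts} and
then into Trocq, which avoids univalence in many transport steps. In higher category
theory, Rezk and Lurie showed that descent characterizes the presentable, locally
cartesian closed $\infty$-categories that have enough object
classifiers~\cite{rezk,htt}. Recently, type theory with univalent universes has been
identified as the internal language of elementary
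$\infty$-toposes~\cite{petrowitsch}. Neither line tells us which theorems depend on
univalence.

\paragraph{Translations handle steps, not proofs.}
A transfer tactic analyzes one goal and one family of relations. It does not apply to
an arbitrary proof that uses univalence. When it calls on the axiom, we do not learn
whether another proof could have avoided it.

\paragraph{The semantic results assume too much.}
The theorem of Rezk and Lurie relies on infinite colimits, which the syntax of a type
theory does not have. The internal language theorems start from a category that
already has univalent classifiers. They do not compare these with a given
non-univalent universe, over which statements may quantify.

\paragraph{Contributions.} We prove the following results.
\begin{itemize}
\item Homotopy type theory has the same second-order theorems as type theory with
  function extensionality and descent, also in the presence of any further
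  second-order axioms (Theorem~\ref{thm:main}). More precisely, each model of the
  weaker theory yields a model of homotopy type theory satisfying the same
  second-order sentences (Theorem~\ref{thm:transfer}).
\item This is sharp. Descent cannot be weakened, it does not imply univalence, and
  conservativity fails for third-order statements (\S\ref{ssec:sharp}).
\item If large elimination is restricted to the definition of type families by
  recursion over ordinary inductive types, descent can be dropped for
  $\forall\exists$ statements (Theorem~\ref{thm:nodescent}). The target theory is
  then compatible with uniqueness of identity proofs.
\end{itemize}

\paragraph{Outline.}
Section~\ref{sec:theories} fixes the theories and states the main theorem.
Section~\ref{sec:kit} builds a univalent universe out of a non-univalent one.
Section~\ref{sec:model} turns it into a model and proves the theorem by a
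parametricity argument. Section~\ref{sec:appl} gives applications, and
Section~\ref{sec:concl} discusses related work and what remains open.

\section{Theories with and without univalence}\label{sec:theories}

We describe the theories to be compared (\S\ref{ssec:theories}), the statements on
which they agree (\S\ref{ssec:statements}), and the descent axiom
(\S\ref{ssec:descent}).

\subsection{Type theories}\label{ssec:theories}

We use the algebraic presentation of intensional Martin-L\"of type theory: a model is
a category with families equipped with the relevant operations, and the syntax is the
initial model. Each type has a level $i\in\mathbb N$. There are $\Pi$-types,
$\Sigma$-types and a unit type at each level, all with $\eta$-rules, and identity
types. The universe $\U_i$ has level $i+1$, and its terms are the types of level $i$.
As in Agda, the hierarchy is not cumulative: $\Pi$ and $\Sigma$ land in the maximum of
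the levels, and a type is lifted by taking its product with a unit type. Equivalences
are bi-invertible maps.

An \emph{inductive type} $W$ is given by a finite list of constructors. Each has a
type $A\to W$ or $\Pi a:A.\,(B\,a\to W)\to W$, with $A$ and $B$ at the level of $W$.
It eliminates into every level, with judgmental computation rules. This covers the
empty type, sums, natural numbers and W-types. The \emph{coequalizer} $Q$ of two maps
$f,g:A\to B$ between types of the same level has constructors $\cin:B\to Q$ and
$\gl:\Pi a.\,\cin(f\,a)=\cin(g\,a)$. It has a dependent eliminator into every level,
whose computation rules are witnessed by paths.

We write $\MM$ for this theory with function extensionality. The theory $\HH$ adds
univalence for every $\U_i$, and makes the computation rule for $\cin$ judgmental.
Thus $\HH$ is the theory of~\cite{hottbook} with coequalizers as its higher inductive
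types. Pushouts, spheres, sequential colimits and truncations are definable in
it~\cite{join}.

Inductive types and coequalizers can be discussed together. Fix the parameters of one
of them. An \emph{algebra} is a type $X$ with an element of the type $\Alg(X)$ of its
constructors. For a family $P$ over $X$, let $\Meth(P)$ be the type of
\emph{methods}, that is, of arguments of the eliminator. Let $\Sol(P,m)$ be the type
of \emph{solutions}: sections of $P$ with paths witnessing the computation rules for
the methods $m$. These three types are built from $\Pi$, $\Sigma$, unit and identity
types alone. An algebra is \emph{$k$-inductive} when $\Sol(P,m)$ is contractible for
all $P:X\to\U_k$ and all $m$. The next lemma is due to Awodey, Gambino and
Sojakova~\cite{ags} for W-types, and to Sojakova~\cite{sojakova} for coequalizers. The
proofs are the same for several constructors.

\begin{lemma}\label{lem:alg}
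Assume function extensionality.
\begin{enumerate}
\item The identity types of $\Sol(P,m)$ are equivalent to types $\Sol(P',m')$, where
  $P'$ is a family of identity types of $P$. Hence an algebra that has solutions for
  all families of level $k$ is $k$-inductive.
\item An $i$-inductive algebra of level $i$ is homotopy-initial. Hence, if $\U_i$ is
  univalent, the type of such algebras is a proposition.
\end{enumerate}
\end{lemma}

\subsection{Second-order statements}\label{ssec:statements}

We want to allow quantifiers over types, and types defined by recursion, while
excluding equality between types.

\begin{definition}\label{def:S}
The \emph{statement calculus} $\St$ has two classes of types, \emph{kinds} and
\emph{plain types}. Every plain type is a kind of the same level. The rules are those
of $\MM$, under the following discipline.
\begin{itemize}
\item $\U_i$ is a kind, whose terms are the plain types of level $i$.
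\item $\Pi$ and $\Sigma$ apply to kinds, and give a plain type on plain arguments.
\item Unit types, identity types, inductive types and coequalizers are plain, and are
  formed from plain types only. Function extensionality is available for plain types.
\item Identity types and inductive types eliminate into any kind. Coequalizers
  eliminate into plain types.
\end{itemize}
\end{definition}

Forgetting the discipline maps $\St$ to $\MM$, and hence to $\HH$. Every type of $\MM$
written without universes is plain. So are many types defined by large elimination,
such as $\Omega^nX$ or ``$X$ is $n$-truncated'' for variables $n$ and $X$.

\begin{definition}\label{def:formula}
\emph{Arities} $K$ and \emph{second-order formulas} $\varphi$ are the kinds generated
as follows, where $A$ ranges over plain types:
\begin{align*}
K &::= A \mid \U_i \mid \Pi x:A.\,K\\
\varphi,\psi &::= A \mid \varphi\times\psi \mid \varphi\to\psi \mid
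  \Pi x:K.\,\varphi \mid \Sigma x:K.\,\varphi .
\end{align*}
A \emph{sentence} is a closed formula. A theory proves it, or a model satisfies it,
when it has a closed term there.
\end{definition}

\subsection{Descent}\label{ssec:descent}

\begin{definition}\label{def:descent}
\emph{Descent}, written $\DD$, consists of the following sentence for each pair of
levels $i,j$. Let $Q$ be the coequalizer of $f,g:A\to B$, with $A,B:\U_j$. Let
$P:B\to\U_i$ and $e:\Pi a.\,P(f\,a)\simeq P(g\,a)$. Then there are a family
$\bar P:Q\to\U_i$, equivalences $\alpha_b:P\,b\simeq\bar P(\cin\,b)$, and homotopies
\[ (\gl\,a)_*\circ\alpha_{f a}\ \sim\ \alpha_{g a}\circ e_a ,\]
where $p_*$ denotes transport along $p$.
\end{definition}

These sentences are second-order, and assert no equality between types. They are
provable in $\HH$: define $\bar P$ by recursion, turning each $e_a$ into a path by
univalence. Our main result says that they imply all other second-order consequences
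of univalence.

\begin{theorem}[Elimination of univalence]\label{thm:main}
Let $\mathcal A$ be a set of second-order sentences and $\varphi$ a second-order
sentence. Then $\HH+\mathcal A$ proves $\varphi$ if and only if
$\MM+\DD+\mathcal A$ proves $\varphi$.
\end{theorem}

\section{Assembling a univalent universe}\label{sec:kit}

We first use descent to classify small types up to equivalence
(\S\ref{ssec:completion}). We then embed a model of $\MM$ in a homotopical model
(\S\ref{ssec:realize}), and compare the two by means of relations
(\S\ref{ssec:tight}).

\subsection{Completing a universe}\label{ssec:completion}

\begin{definition}
A \emph{completion} of $\U_i$ is a type $V:\U_{i+1}$ with a family $E:V\to\U_i$ such
that $\Sigma v:V.\,(A\simeq E\,v)$ is contractible for every $A:\U_i$.
\end{definition}

The following construction is Rijke's join construction~\cite{join}, carried out
towards a univalent universe that is not assumed to exist.

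\begin{theorem}\label{thm:completion}
In $\MM+\DD$, every universe has a completion.
\end{theorem}

\begin{proof}
For $X:\U_{i+1}$ and $E:X\to\U_i$, put $F_E(A):=\Sigma x:X.\,(A\simeq E\,x)$. A map
$s:X\to X'$ with equivalences $\alpha_x:E\,x\simeq E'(s\,x)$ induces
$F(s):F_E(A)\to F_{E'}(A)$, which sends $(x,e)$ to $(s\,x,\alpha_x\circ e)$. By
function extensionality, a path $p:x=y$ and a homotopy $p_*\circ e\sim e'$ give a path
$(x,e)=(y,e')$ in $F_E(A)$.

Given $(X,E)$, let $X^+$ be the coequalizer of the two maps
\[ \bigl(\Sigma A:\U_i.\,F_E(A)\bigr)\ \rightrightarrows\ X+\U_i \]
that send $(A,x,e)$ to $\inr\,A$ and to $\inl\,x$. On $X+\U_i$, take the family that is
$E$ on the left and the identity on the right. Over $(A,x,e)$, take the equivalence
$e$. Descent gives $E^+:X^+\to\U_i$ and equivalences $\alpha$, and we put
$s:=\cin\circ\inl$. The path $\gl(A,x,e)$ and the homotopy given by descent identify
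$(\cin(\inr\,A),\alpha_{\inr A})$ with $F(s)(x,e)$. So $F(s)$ is constant, for every
$A$.

Iterate this step from $(\U_i,\mathrm{id})$ by recursion on natural numbers, obtaining
$(X_n,E_n)$ and maps $s_n:X_n\to X_{n+1}$. Let $V$ be the coequalizer of the identity
of $\Sigma n.\,X_n$ and of $(n,x)\mapsto(n+1,s_n\,x)$. Descent glues the $E_n$ into a
family $E:V\to\U_i$.

Fix $A$, and write $F_n:=F_{E_n}(A)$ and $F:=F_E(A)$. We have points $c_n:F_{n+1}$
with $F(s_n)=\const\,c_n$. Let $Z$ be a type. Apply the dependent universal property
of $V$ to the family $v\mapsto((A\simeq E\,v)\to Z)$, and rewrite with the
equivalences and homotopies given by descent. This gives the first of the equivalences
\begin{align*}
(F\to Z)\ &\simeq\ \Sigma(h:\Pi n.\,F_n\to Z).\ \Pi n.\ h_n=h_{n+1}\circ F(s_n)\\
&\simeq\ \Sigma h.\ \Pi n.\ h_n=\const\,(h_{n+1}\,c_n)\\
&\simeq\ \Sigma(z:\mathbb N\to Z).\ \Pi n.\ z_n=z_{n+1}\quad\simeq\quad Z .
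\end{align*}
In the third one, we name $z_n:=h_{n+1}\,c_n$ and contract $h_n$ onto $\const\,z_n$.
The composite is evaluation at the image of $c_0$ in $F$. For $Z=F$, it sends the
identity and a constant map to the same point. These two maps are therefore equal, and
$F$ is contractible.\qed
\end{proof}

A completion does not yet interpret a universe of $\HH$. It contains a product of
small types only up to equivalence, whereas proofs in $\HH$ rely on judgmental
equalities. We shall obtain these in a larger model.

\subsection{Realizing terms}\label{ssec:realize}

From now on, $\CC$ is a small model of $\MM$. Our metatheory is ZFC with a proper
class of inaccessible cardinals. Let $\EE$ be the category of simplicial presheaves on
$\CC$ with the injective model structure: cofibrations are the monomorphisms, and weak
equivalences are objectwise. A map is \emph{$\kappa$-small} if its fibres over
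representables have cardinality less than $\kappa$. We use two results of
Shulman~\cite[Theorems~5.22 and~6.3, \S8]{shulman}.
\begin{itemize}
\item The fibrations of $\EE$ model type theory with $\Pi$-, $\Sigma$- and identity
  types, function extensionality, truncations and localizations.
\item For each large enough inaccessible $\kappa$, there is a univalent $\kappa$-small
  fibration with fibrant base, of which every $\kappa$-small fibration is a pullback.
\end{itemize}
Fix such cardinals $\kappa_0<\kappa_1<\cdots$, with bases $\UU_i$, such that $\UU_i$ is
$\kappa_{i+1}$-small. We take $\kappa_0$ above the sizes of $\CC$ and of the families
$|A|$ defined below.

We reason in the internal language of $\EE$, and call its fibrations \emph{ambient
types}. We write $=$ for their path types and $\equiv$ for strict equality. A
construction with parameters is performed once, in the context of generic parameters,
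and a type so constructed receives a code by a choice of classifying map. All other
instances are pullbacks, so they are strictly stable under substitution. This is
Voevodsky's method~\cite{kl}. The image of a fibration is objectwise a union of
components, hence a monic fibration. We take it as the propositional truncation
$\|{-}\|$, to which the word ``merely'' refers.

The presheaves $\Ty_i$ of types of $\CC$, and $\Tm$ of its terms, are regarded as
discrete objects of $\EE$. Maps between discrete objects are fibrations, and their
dependent products are computed as for presheaves of sets. So, as in~\cite{hoas}, a
function $\Tm\,A\to\Ty_j$ is a type of $\CC$ in a context extended by $A$. The rules of
$\MM$ become operations $\oPi$, $\oSig$, $\Id$, etc., with strict isomorphisms
\[ \Tm(\oPi\,A\,B)\cong\Pi a.\,\Tm(B\,a),\qquad
   \Tm(\oSig\,A\,B)\cong\Sigma a.\,\Tm(B\,a),\qquad \Tm\,\U_i\cong\Ty_i .\]
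We need three properties of this setting.
\begin{description}
\item[(E1)] If $\Pi a:\Tm\,A.\,\|Z\,a\|$, then $\|\Pi a:\Tm\,A.\,Z\,a\|$. It suffices to
  check this on a vertex at a stage $\Gamma$. There $\Tm\,A$ is represented by
  $\Gamma.A$, and both sides say that $Z$ has a vertex over the generic term.
\item[(E2)] A map that is $n$-connected for every $n$ is an equivalence, because
  connectivity and equivalences are detected objectwise.
\item[(E3)] If $A$ is closed and $\|\Tm\,A\|$ holds, then $A$ has a closed term in
  $\CC$. This is seen by evaluating at the empty context.
\end{description}

The ambient type $\Tm\,A$ is a set, and ignores the identity types of $\CC$. To restore
them, let $\md$ be the nullification at the types $\Tm\,K$, where $K$ ranges over the
types of $\CC$, of all levels, equipped with a term proving that they are contractible.
Thus $X$ is \emph{modal} when every map $\const:X\to(\Tm\,K\to X)$ is an equivalence.
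A type is \emph{$\md$-connected} when its nullification is contractible, and a map is
$\md$-connected when its fibres are. A \emph{realization} of $S$ is a $\md$-connected
map from $S$ to a modal type. Nullification is a modality, so the following facts
hold~\cite[\S\S1--2]{rss}.
\begin{description}
\item[(R1)] Modal types are closed under $\Sigma$, path types, and $\Pi$ over any
  ambient type. The $\md$-connected types are closed under $\Sigma$.
\item[(R2)] Restriction along a $\md$-connected map $S\to X$ is an equivalence on the
  sections of any family of modal types over $X$.
\item[(R3)] The unit $\eta:S\to\md S$ is a realization, and any two realizations of
  $S$ are equivalent under $S$.
\end{description}
We write $|A|:=\md\,\Tm\,A$, and speak of realizations of $A$ for those of $\Tm\,A$.

Three consequences will be used freely. First, a type that is contractible in $\CC$
has contractible realizations. Second, each $\Tm\,K$ is inhabited, so propositions are
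modal, and realizations are surjective by (R2). Third, if $r:\Tm\,A\to X$ and
$r_a:\Tm(B\,a)\to Y(r\,a)$ are realizations and $Y$ is a family of modal types, then
$\Sigma x.\,Y\,x$ realizes $\oSig\,A\,B$, by (R1).

\begin{definition}
An ambient type is \emph{represented} at level $i$ if it is merely equivalent to
$|A|$ for some $A:\Ty_i$. We write $\VV_i$ for the subobject of $\UU_i$ of such types.
\end{definition}

The inclusion of $\VV_i$ is a monic fibration, so $\VV_i$ is fibrant and univalent. The
next lemma is the key to this section.

\begin{lemma}\label{lem:modal}
$\VV_i$ is modal.
\end{lemma}

\begin{proof}
Let $a:\Tm\,A$. The type of pairs $(b,p)$ with $p$ in $\Id(a,b)$ is contractible in
$\CC$, so the map $(b,p)\mapsto\eta\,b$ into the modal type $|A|$ is constant. Hence a
term of $\Id(a,b)$ gives a path $\eta\,a=\eta\,b$. It follows, by (R2), that an
equivalence of $\CC$ between $A$ and $B$ induces an equivalence $|A|\simeq|B|$.

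Now let $K$ be contractible in $\CC$, with centre $k_0$, and consider
$\const:\VV_i\to(\Tm\,K\to\VV_i)$. Its action on paths is the map
$(X=Y)\to(\Tm\,K\to X=Y)$. This is an equivalence, because $X=Y$ is equivalent to the
modal type $X\simeq Y$. So $\const$ is an embedding. Given $F:\Tm\,K\to\VV_i$, by (E1)
there merely is $B:\Tm\,K\to\Ty_i$ with $F\,k\simeq|B\,k|$ for all $k$. Transport in
$\CC$ gives equivalences between $B\,k_0$ and $B\,k$, so $F=\const(F\,k_0)$. Thus
$\const$ is also surjective.\qed
\end{proof}

By (R2), any family of represented types over $\Tm\,A$ therefore extends to $|A|$.

\begin{lemma}\label{lem:idpi}
\begin{enumerate}
\item There are realizations $\Tm(\Id(a,b))\to(\eta\,a=\eta\,b)$, sending $\refl$ to
  $\refl$.
\item The canonical map $\theta_B:|\oPi\,A\,B|\to\Pi a:\Tm\,A.\,|B\,a|$ is an
  equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Extend $b\mapsto|\Id(a,b)|$ to a family $P$ over $|A|$. Its total space realizes a
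type that is contractible in $\CC$, so it is contractible. Hence transporting
$\eta\,\refl$ defines equivalences $(\eta\,a=x)\simeq P\,x$. Compose their inverses
with $\eta$.

(2) We show by induction on $n\ge-1$ that $\theta_B$ is $n$-connected for all $B$, and
conclude by (E2). Surjectivity follows from (E1) and the surjectivity of $\eta$. For
the step, it is then enough to consider the fibre over $\theta_B(\eta\,f)$, where $f$
is a term. This fibre is equivalent to $\Sigma u.\,G\,u$, with
\[ G\,u\ :=\ \Pi a:\Tm\,A.\ \eta(f\,a)=\theta_B\,u\,a .\]
Extend $g\mapsto|\oPi\,A\,(\lambda a.\,\Id(f\,a,g\,a))|$ to a family $P$ over
$|\oPi\,A\,B|$. By function extensionality in $\CC$, its total space realizes a
contractible type, so it is contractible. For $u=\eta\,g$, the map $\theta$ of the
family $a\mapsto\Id(f\,a,g\,a)$, followed by the equivalences from (1), is a map
$P\,u\to G\,u$. It is $n$-connected by induction. These maps extend to all $u$ by
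(R2), and the extensions are $n$-connected since $\eta$ is surjective. So
$\Sigma u.\,G\,u$ receives an $n$-connected map from a contractible type, and is
$(n+1)$-connected~\cite[\S7.5]{hottbook}.\qed
\end{proof}

\begin{lemma}\label{lem:closure}
Represented types are closed under unit, $\Sigma$-, $\Pi$- and path types, and under
$\Pi$ over a type $\Tm\,A$, with the usual rules for levels. A type represented at
level $i$ is represented at all higher levels.
\end{lemma}

\begin{proof}
Let $X$ be represented, and $Y$ a family of represented types over $X$. Being
represented is a proposition, so we may assume that $X=|A|$ and, by (E1), that
$Y(\eta\,a)=|B\,a|$. Then $\Sigma x.\,Y\,x$ realizes $\oSig\,A\,B$. By (R2) and
Lemma~\ref{lem:idpi},
\[ \Pi x.\,Y\,x\ \simeq\ \Pi a.\,|B\,a|\ \simeq\ |\oPi\,A\,B| .\]
The last equivalence also handles products over $\Tm\,A$. For a path type, we may
assume that both endpoints are in the image of $\eta$, and use
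Lemma~\ref{lem:idpi}(1). The unit type is clear, and levels are raised by lifting in
$\CC$.\qed
\end{proof}

\subsection{Tight relations}\label{ssec:tight}

Trocq starts from the description of an equivalence as a relation that is functional
in both directions~\cite[\S3.1]{trocq}. We weaken one direction by the modality.

\begin{definition}
Let $R$ be a relation between $\Tm\,A$ and a modal type $X$. It is \emph{functional}
if each type $\Sigma x.\,R\,a\,x$ is contractible. It is \emph{tight} if moreover each
type $\Sigma a.\,R\,a\,x$ is $\md$-connected.
\end{definition}

A functional relation is the graph of a map $r:\Tm\,A\to X$, and it is tight exactly
when $r$ is a realization. We write $a\sim x$ for a triple $(a,x,\rho)$ with
$\rho:R\,a\,x$, and $\Pi_{a\sim x}$ for a product over such triples.

\begin{lemma}\label{lem:tight}
Let $R$ be tight between $A$ and $X$. Let $Y$ be a family of modal types over $X$, and
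for each $a\sim x$ let $R'$ be a relation between $B\,a$ and $Y\,x$.
\begin{enumerate}
\item If all $R'$ are tight, so is the relation $\Sigma\rho:R\,a\,x.\ R'\,b\,y$ between
  pairs $(a,b)$ and $(x,y)$.
\item If all $R'$ are functional, or all are tight, then so is the relation
  $\Pi_{a\sim x}\,R'\,(f\,a)\,(g\,x)$ between functions $f$ and $g$.
\item For $a\sim x$ and $b\sim y$, there is a tight relation $R^=$ between $\Id(a,b)$
  and $x=y$, whose values are path types of $x=y$. It relates $\refl$ to $\refl$ when
  the two triples coincide.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r$ be the realization whose graph is $R$. Item (1) holds because contractible
types and $\md$-connected types are closed under $\Sigma$.

(2) Fix $f$, and let $F_x:=\Sigma a.\,R\,a\,x$. Since each $R'$ is functional, there are
maps $h_x:F_x\to Y\,x$ such that
\[ \Sigma g.\ \Pi_{a\sim x}\,R'\,(f\,a)\,(g\,x)\ \simeq\
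   \Pi x.\ \Sigma y:Y\,x.\ \Pi z:F_x.\ h_x\,z=y .\]
The type under $\Pi x$ is a fibre of $\const:Y\,x\to(F_x\to Y\,x)$, which is an
equivalence by (R2). So the relation is functional. Now let the $R'$ be tight, and fix
$g$. Since $R$ is functional,
\[ \Sigma f.\ \Pi_{a\sim x}\,R'\,(f\,a)\,(g\,x)\ \simeq\
   \Pi a.\ \Sigma b.\ R'\,b\,(g\,(r\,a)) .\]
This is a fibre of a product of realizations $\Pi a.\,\Tm(B\,a)\to\Pi a.\,Y(r\,a)$. That
product is a realization, by (R3) and Lemma~\ref{lem:idpi}(2).

(3) By (R3) and Lemma~\ref{lem:idpi}(1), there are realizations
$\pi:\Tm(\Id(a,b))\to(r\,a=r\,b)$ preserving $\refl$. View the two witnesses as paths
$\rho:r\,a=x$ and $\sigma:r\,b=y$, and put
$R^=\,p\,q:=(\rho^{-1}\cdot\pi(p)\cdot\sigma=q)$.\qed
\end{proof}

For $A:\Ty_i$ and $X:\VV_i$, let $\U_i^R\,A\,X$ be the type of tight relations
$\Tm\,A\to X\to\VV_i$. By univalence of $\VV_i$, these correspond to realizations
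$\Tm\,A\to X$. By (R2) and (R3), we thus have
\begin{equation}\label{eq:univrel}
\U_i^R\,A\,X\ \simeq\ (|A|\simeq X)\ \simeq\ (|A|=X).
\end{equation}
So $\U_i^R$ is functional and has represented values. It need not be tight, since
$\CC$ may distinguish equivalent types. A completion repairs this defect.

\begin{theorem}\label{thm:universe}
If $(V,E)$ is a completion of $\U_i$ in $\CC$, then $(v,X)\mapsto\U_i^R\,(E\,v)\,X$ is a
tight relation between $V$ and $\VV_i$. In particular, $\VV_i$ is represented at level
$i+1$.
\end{theorem}

\begin{proof}
By \eqref{eq:univrel}, this relation is the graph of $v\mapsto|E\,v|$. Extend that map
to $\varepsilon:|V|\to\VV_i$. We must show that $\varepsilon$ is an equivalence. Every
element of $\VV_i$ is merely of the form $|A|$, so it suffices to show that
$\Sigma u:|V|.\,(|A|\simeq\varepsilon\,u)$ is contractible. The graph of $\eta$ is tight
for $A$ and for $V$, and each $v\sim u$ gives a tight relation between $E\,v$ and
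$\varepsilon\,u$. Applying Lemma~\ref{lem:tight} along the definition of bi-invertible
maps, we find that this type realizes the type $\Sigma v:V.\,(A\simeq E\,v)$ of $\CC$.
The latter is contractible in $\CC$.\qed
\end{proof}

\section{A model for the transfer of proofs}\label{sec:model}

In this section, every universe of $\CC$ has a completion. Let $\HM$ be the category
with families whose contexts are the objects of $\EE$, and whose types of level $i$ are
the maps into $\VV_i$. By Lemma~\ref{lem:closure}, the ambient $\Pi$-, $\Sigma$-, unit
and path types restrict to $\HM$. By Theorem~\ref{thm:universe}, $\VV_i$ has a code in
$\VV_{i+1}$, and interprets $\U_i$. Function extensionality and univalence are
inherited from $\EE$.

Inductive types cannot be inherited in this way: the ambient natural numbers, for
instance, need not be represented. We take them from $\CC$ instead. This first gives
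computation rules up to paths, so we begin with a way of making such rules strict
(\S\ref{ssec:strict}). We then relate $\CC$ to $\HM$ (\S\ref{ssec:rel}), add inductive
types (\S\ref{ssec:ind}), and transfer statements (\S\ref{ssec:transfer}).

\subsection{Recovering computation rules}\label{ssec:strict}

Consider, in any context, a family $X$ of ambient types over an ambient type $I$, with
finitely many operations
\[ c_j\ :\ \Pi s:S_j.\ \bigl(\Pi p:P_j\,s.\ X(r_j\,s\,p)\bigr)\to X(t_j\,s). \]
Here $S_j$ and $P_j\,s$ are ambient types, and $P_j$ is empty for a non-recursive
operation. Let $Z$ be a family of ambient types over the total space of $X$, with
methods $m_j$. A solution is a section $z$ with paths
$\beta_j:z(c_j\,s\,f)=m_j\,s\,f\,(z\circ f)$. It is \emph{strict} if these equations
hold strictly and the $\beta_j$ are reflexivities. The next proof uses the familiar
device of adding fillers freely~\cite{chm,swan}.

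\begin{lemma}\label{lem:strict}
There is a family $\hat X$ over $I$, with operations $\hat c_j$ and a trivial fibration
$\hat X\to X$ preserving them strictly, such that the following hold.
\begin{enumerate}
\item In any larger context, every solution over $\hat X$ gives rise to a strict one.
  If no operation is recursive, the two solutions are equal.
\item If $I$, $X$, the $S_j$ and the $P_j$ are $\kappa_i$-small, so is $\hat X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Omega$ be the subobject classifier of the topos $\EE$. An \emph{extension
operator} on a family assigns an element to each partial element, and is the identity
on total ones. A map has such an operator on its fibres exactly when it lifts against
all monomorphisms, that is, when it is a trivial fibration.

Let $T$ be the family over the total space of $X$ freely generated by:
\begin{itemize}
\item an element $\mathsf{con}_j(s,f,g):T(c_j\,s\,f)$ for all $s$, $f$ and
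  $g:\Pi p.\,T(f\,p)$;
\item an element $\mathsf{ext}(\phi,u):T\,x$ for all $\phi:\Omega$ and
  $u:\phi\to T\,x$, subject to $\mathsf{ext}(\top,u)\equiv u(*)$.
\end{itemize}
This is the initial algebra of an accessible pointed endofunctor, obtained by
transfinite iteration~\cite{kelly}. The iteration uses polynomial functors and
colimits, so it commutes with change of context. Over a representable context and for
$\kappa_i$-small data, it converges before stage $\kappa_i$ to a $\kappa_i$-small
family. Put $\hat X:=\Sigma x:X.\,T\,x$, with operations given by $c_j$ and
$\mathsf{con}_j$. The projection to $X$ is a trivial fibration, thanks to
$\mathsf{ext}$.

Let $(z,\beta)$ be a solution for $Z$ and $m$ over $\hat X$. The family
\[ Z^\sharp\,\hat x\ :=\ \Sigma y:Z\,\hat x.\ z\,\hat x=y \]
is a contractible fibration, so it has an extension operator. It also has methods. To
$s$, $f$ and a family of pairs $(y_p,h_p)$, assign $m_j\,s\,f\,y$ together with the path
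$\beta_j$, followed by the action of $m_j\,s\,f$ on the paths $h_p$. For a non-recursive
operation, the path is just $\beta_j$. Induction on $T$, using these methods for
$\mathsf{con}_j$ and the extension operator for $\mathsf{ext}$, gives a section
$(\hat z,h)$ of $Z^\sharp$. Its first component is a strict solution. In the
non-recursive case we have $h(\hat c_j\,s)\equiv\beta_j\,s$, so $h$ identifies
$(z,\beta)$ with $(\hat z,\refl)$.\qed
\end{proof}

\subsection{A relational interpretation}\label{ssec:rel}

Let $\St_0$ be $\St$ without inductive types and coequalizers. An expression $t$ of
$\St_0$ has an interpretation $t^\circ$ in $\CC$ and an interpretation $t'$ in $\HM$. We
add a third one, in the style of parametricity. An \emph{environment} gives, for each
variable $x:K$ of a context, an element of $\Tm\,K^\circ$, an element of $K'$, and a
witness that they are related. In each environment, we assign
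\begin{itemize}
\item to a kind $K$ of level $j$, a relation $K^R:\Tm\,K^\circ\to K'\to\VV_j$;
\item to a plain type, in addition, a proof that this relation is tight;
\item to a term $t:K$, a witness $t^R:K^R\,t^\circ\,t'$.
\end{itemize}
Judgmentally equal expressions must receive strictly equal interpretations. Formally,
this is a displayed model over $\CC\times\HM$, so it suffices to interpret each rule.

\begin{lemma}\label{lem:rel}
$\St_0$ has such an interpretation.
\end{lemma}

\begin{proof}
For $\Sigma$ and $\Pi$, use the relations of Lemma~\ref{lem:tight}, and for unit types
the trivial relation. Their values are represented, by Lemma~\ref{lem:closure}. Pairs,
projections, abstractions and applications of witnesses are the ambient ones, which
validates the $\beta$- and $\eta$-rules. For $\U_i$, use $\U_i^R$. A witness for a term
of $\U_i$ is then exactly an interpretation of a plain type.

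For an identity type, apply Lemma~\ref{lem:strict} to $R^=$, with the witness for
$\refl$ as the only operation. The index type consists of the tuples
$(a\sim x,\,b\sim y,\,p,\,q)$. The resulting relation $\hat R$ is equivalent to $R^=$,
so it is tight and has represented values.

Consider an instance of the eliminator, with motive $K$. Over the total space of
$\hat R$, let $Z$ be the family expressing that the results of the eliminators of $\CC$
and of $\HM$ are related by $K^R$. It takes values in some $\VV_k$. The witness for the
base case is a method $m$ for $Z$, by the computation rules of $\CC$ and $\HM$. We need
a strict solution, so by Lemma~\ref{lem:strict} any solution will do.

We construct one for an arbitrary $\VV_k$-valued $Z$ and an arbitrary $m$. By
tightness, the projection from the total space of $\hat R$ to the type of triples
$(x,y,q)$ is $\md$-connected. Since $\VV_k$ is modal, (R2) and path induction let us
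assume that $Z$ is the restriction of a family $\tilde Z\,x\,y\,q$. Then $m$ has type
$\Pi_{a\sim x}\,\tilde Z\,x\,x\,\refl$. By (R2) again, it is homotopic to the
restriction of some $\tilde m:\Pi x.\,\tilde Z\,x\,x\,\refl$. Ambient path induction on
$\tilde m$ gives a solution.

Finally, an instance of function extensionality has a plain type whose interpretation
in $\HM$ is contractible. The constant of $\CC$ is related to some element of that
interpretation, hence to the constant of $\HM$.\qed
\end{proof}

\begin{lemma}\label{lem:arity}
Let $K$ be an arity, in a given environment.
\begin{enumerate}
\item $K'$ is modal and $K^R$ is functional.
\item Every element of $K'$ is merely related to some term of $K^\circ$.
\item There are a type $K^V$ of $\CC$ and a map $d:\Tm\,K^V\to\Tm\,K^\circ$ such that the
  relation $(v,x)\mapsto K^R\,(d\,v)\,x$ is tight.
\end{enumerate}
\end{lemma}

\begin{proof}
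By induction on $K$. A plain type is tight, and we take for $d$ the identity. For
$\U_i$, items (1) and (2) follow from Lemma~\ref{lem:modal}, \eqref{eq:univrel} and the
definition of $\VV_i$. Item (3) is Theorem~\ref{thm:universe}, with $K^V:=V$ and $d:=E$.
For $\Pi x:A.\,K$, take the product over $A$ of the types $K^V$, with postcomposition
by $d$. Items (1) and (3) follow from Lemma~\ref{lem:tight}(2). For (2), note that
$\Pi_{a\sim x}$ reduces to a product over $\Tm\,A^\circ$, because $A^R$ is functional,
and apply (E1).\qed
\end{proof}

This proof applies unchanged to $\St$, once the interpretation has been extended to it.

\subsection{Inductive types and coequalizers}\label{ssec:ind}

\begin{lemma}\label{lem:weakind}
For any parameters in $\VV_i$ of an inductive type or a coequalizer, there is a unique
$i$-inductive algebra in $\VV_i$, and it is $k$-inductive for all $k$. Suppose that the
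parameters are related to parameters in $\CC$, which define a type $W^\circ$. Then
there is a tight relation between $W^\circ$ and this algebra, which relates their
constructors.
\end{lemma}

\begin{proof}
Here inductiveness refers to families in $\VV_k$. Suppose first that the parameters are
related to parameters in $\CC$. Take $X:=|W^\circ|$, with the graph of $\eta$. The type
$\Alg(X)$ is a plain type of $\St_0$, so there is $\alpha:\Alg(X)$ related to the
constructors of $W^\circ$. Let $P:X\to\VV_k$ and $m:\Meth(P)$. Contractibility of
$\Sol(P,m)$ is a proposition, so by Lemma~\ref{lem:arity}(2) we may assume that $P$ and
$m$ are related to terms. Then $\Sol(P,m)$ realizes a type of solutions over $W^\circ$,
which is contractible in $\CC$ by Lemma~\ref{lem:alg}(1). So $(X,\alpha)$ is
$k$-inductive for all $k$.

By Lemma~\ref{lem:alg}(2), the first sentence of the lemma only asserts propositions.
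Arbitrary parameters are merely related to terms, so it holds in general. The second
claim follows by transport along the identification of the algebra with
$(X,\alpha)$.\qed
\end{proof}

\begin{theorem}[Abstraction theorem]\label{thm:abstraction}
$\HM$ is a model of $\HH$, and the relational interpretation extends to $\St$.
\end{theorem}

\begin{proof}
\emph{The model.} Apply Lemma~\ref{lem:strict}, with $I$ the unit type, to the algebra
of Lemma~\ref{lem:weakind} and its point constructors. For a coequalizer, lift $\gl$
along the trivial fibration. The result $W'$ is a $\kappa_i$-small algebra equivalent to
the original one. So it lies in $\VV_i$ and has all the properties stated in
Lemma~\ref{lem:weakind}. For an inductive type, its solutions can be made strict. For a
coequalizer, take a solution $(z,\beta_\cin,\beta_\gl)$. Lemma~\ref{lem:strict}
identifies $(z,\beta_\cin)$ with a strict pair $(\hat z,\refl)$, and we transport
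$\beta_\gl$ along this identification. Hence $\HM$ models $\HH$.

\emph{Relating coequalizers.} Lemma~\ref{lem:weakind} provides the relation and the
witnesses for the constructors. In $\St$, the eliminator and its computation paths form
an element of the plain type $\Sol(P,m)$, subject to no judgmental equation. This type
is contractible in $\HM$, so we get a witness as for function extensionality.

\emph{Relating inductive types.} Let $R$ be the relation of Lemma~\ref{lem:weakind}. The
witness for a recursive constructor $c$ has type
\[ \Pi_{a\sim x}\ \Pi f\,g.\ \bigl(\Pi_{b\sim y}\,R\,(f\,b)\,(g\,y)\bigr)\to
   R\,(c^\circ\,a\,f)\,(c'\,x\,g). \]
So the witnesses are operations as in \S\ref{ssec:strict}, with
$I=\Tm\,W^\circ\times W'$. We interpret the inductive type by the relation $\hat R$ given
by Lemma~\ref{lem:strict}, which is again tight.

As for identity types, it remains to find a solution for any $\VV_k$-valued family $Z$
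over the total space of $\hat R$, and any methods $m$. That total space has a
$\md$-connected projection to $W'$. So we may assume that $Z$ is the restriction of a
family $\tilde Z:W'\to\VV_k$. The method for $c$ then has type
\[ \Pi_{a\sim x}\ \Pi_{f\sim g}\ \bigl(\Pi_{b\sim y}\,\tilde Z(g\,y)\bigr)\to
   \tilde Z(c'\,x\,g). \]
Precompose it with the restriction of sections $h:\Pi y.\,\tilde Z(g\,y)$. By
Lemma~\ref{lem:tight}, the tuples $(a\sim x,\,f\sim g)$ over a given pair $(x,g)$ form a
$\md$-connected type. So (R2) gives a method $\tilde m$ for $\tilde Z$, with paths
\[ \tilde m\,x\,g\,h\ =\ m\,(a\sim x)\,(f\sim g)\,(\lambda(b\sim y).\,h\,y). \]
Non-recursive constructors are treated in the same way, without $f$, $g$ and $h$. As
$W'$ is $k$-inductive, $\tilde m$ has a solution. The displayed paths show that its
restriction is a solution for $m$.\qed
\end{proof}

\subsection{Transferring statements}\label{ssec:transfer}

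The relation attached to a second-order formula need not be tight. Its truth value is
nonetheless preserved in both directions.

\begin{theorem}\label{thm:transfer}
Let $\CC$ be a small model of $\MM$ in which every universe has a completion. Then
$\CC$ and the model $\HM$ of $\HH$ satisfy the same second-order sentences.
\end{theorem}

\begin{proof}
For every formula $\varphi$ and every environment, we construct maps
$|\varphi^\circ|\to\varphi'$ and $\varphi'\to|\varphi^\circ|$ by induction on $\varphi$.
Both types are modal. For a plain type, the maps come from tightness and (R3). Products
and implications follow from the equivalences
\[ |\varphi^\circ\times\psi^\circ|\simeq|\varphi^\circ|\times|\psi^\circ|,\qquad
   |\varphi^\circ\to\psi^\circ|\simeq(|\varphi^\circ|\to|\psi^\circ|), \]
the second of which uses Lemma~\ref{lem:idpi}(2) and (R2).

For quantifiers over an arity $K$, Lemma~\ref{lem:arity} gives two principles.
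\begin{itemize}
\item[(a)] Each $k:\Tm\,K^\circ$ determines a related $x:K'$.
\item[(b)] Given $x:K'$, and in order to construct an element of a modal type, we may
  assume given a term $k$ related to $x$. Indeed, the type of those $v$ for which
  $d\,v$ is related to $x$ is $\md$-connected, so (R2) applies.
\end{itemize}
In both cases the environment is extended, and the induction hypothesis applies to the
body $\varphi$ of the quantifier.

For $\Pi x:K.\,\varphi$, Lemma~\ref{lem:idpi}(2) reduces us to comparing
$\Pi k.\,|\varphi^\circ\,k|$ with $\Pi x.\,\varphi'\,x$. From left to right, given $x$,
choose $k$ by (b) and transfer the component at $k$. From right to left, given $k$,
choose $x$ by (a) and transfer the component at $x$.

For $\Sigma x:K.\,\varphi$, from left to right, (R2) lets us start from a pair of terms
$(k,t)$. Choose $x$ by (a) and transfer $\eta\,t$. From right to left, start from
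$(x,u)$, choose $k$ by (b), and transfer $u$ to $|\varphi^\circ\,k|$. This type maps to
the realization of the $\Sigma$-type.

Now let $\varphi$ be a sentence. A closed term of $\varphi^\circ$ gives a global element
of $|\varphi^\circ|$, and hence of $\varphi'$. Conversely, a global element of
$\varphi'$ gives one of $|\varphi^\circ|$. Since $\eta$ is surjective,
$\|\Tm\,\varphi^\circ\|$ holds, and (E3) gives a closed term.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
Since $\HH$ proves $\DD$, it proves every theorem of $\MM+\DD$, and likewise after adding
$\mathcal A$. Conversely, let $\CC$ be the syntax of $\MM+\DD+\mathcal A$. Its universes
have completions, by Theorem~\ref{thm:completion}. By Theorems~\ref{thm:abstraction}
and~\ref{thm:transfer}, $\HM$ is a model of $\HH+\mathcal A$. So a sentence proved in
$\HH+\mathcal A$ holds in $\HM$, and by Theorem~\ref{thm:transfer} it has a closed term
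in $\CC$.\qed
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Homotopy theory, classical axioms}

A construction with a universal property can be mentioned in a second-order formula by
quantifying over the objects that have this property. For instance, ``every type has a
set truncation'' is a second-order sentence, and so is ``every set truncation of
$\Omega^3S^2$ is equivalent to $\mathbb Z$''. The Freudenthal suspension
theorem~\cite{hottbook} and the Blakers--Massey theorem~\cite{blakers} can be stated in
the same way. By Theorem~\ref{thm:main}, they follow from function extensionality and
descent. No inspection of their proofs is needed, and the conclusion also covers proofs
that use the universe as a space, as in Example~\ref{ex:circle}.

Excluded middle, the axiom of choice, propositional resizing and Whitehead's principle
are second-order too. Any of them may be placed in $\mathcal A$. It follows that an
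implication between such principles, or their consistency, does not depend on whether
one assumes univalence or only descent.

\subsection{Sharpness}\label{ssec:sharp}

Any extension of $\MM$ that proves all second-order theorems of $\HH$ proves $\DD$. So no
weaker axiom would do in Theorem~\ref{thm:main}. Some axiom is needed even for plain
sentences, by Example~\ref{ex:circle}. The class of statements cannot be enlarged by
allowing equality between types, nor by allowing quantifiers of the next order.

\begin{proposition}
The following types are inhabited in $\HH$, and not in $\MM+\DD$:
\begin{gather*}
\Pi A\,B:\U_0.\ (A\simeq B)\to A=B,\\
\Pi F:\U_0\to\U_0.\ \Pi A\,B:\U_0.\ (A\simeq B)\to F\,A\to F\,B .
\end{gather*}
\end{proposition}

\begin{proof}
Both follow from univalence, and the first implies the second. To refute the second,
we tag types, following Boulier, P\'edrot and Tabareau~\cite{bpt}. Start from the
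simplicial model of $\HH$. Interpret a type by a type together with a Boolean term, and
its terms by those of the underlying type. Interpret $\U_i$ by
$\U_i\times\mathsf{Bool}$, and let every type former produce the tag $\mathsf{true}$.
This is a model of $\MM$. It satisfies $\DD$, since equivalences ignore tags and the
glued family can be tagged $\mathsf{true}$. Now let $F\,(A,b)$ be the type
$b=\mathsf{true}$, with any tag. The types $(1,\mathsf{true})$ and $(1,\mathsf{false})$
are equivalent, but $F$ is inhabited on the first and empty on the second.\qed
\end{proof}

\subsection{Transfer without descent}

Descent contradicts uniqueness of identity proofs, whereas $\MM$ is compatible with it.
Libraries that assume proof irrelevance, which are one motivation for
Trocq~\cite{trocq}, therefore call for a result with target $\MM$.

Let $\HH^-$ be the fragment of $\HH$ in which inductive types and coequalizers exist at
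level $0$ only, with the following eliminations. Coequalizers eliminate into types of
level $0$. Inductive types eliminate into types of level $0$, and into types of families
$A\to\U_0$ with $A$ of level $0$. All universes remain univalent. Let $\St^-$ be the
corresponding fragment of $\St$: its only universe is $\U_0$, its plain types have
level $0$, and its identity types eliminate like inductive types.

\begin{theorem}\label{thm:nodescent}
Let $\varphi$ be a sentence of $\St^-$ of the form
\[ \Pi x_1:K_1\cdots\Pi x_m:K_m.\ \Sigma y_1:L_1\cdots\Sigma y_n:L_n.\ A, \]
where the $K_j$ and $L_j$ are arities and $A$ is plain. If $\HH^-$ proves $\varphi$, then
so does $\MM$.
\end{theorem}

\begin{proof}
Let $\CC$ be the syntax of $\MM$. Interpret the types of $\HH^-$ in $\VV_0$ at level $0$,
and in $\UU_i$ at levels $i\geq1$. Completions were used in Section~\ref{sec:model} for
two purposes: to make all kinds and their relations represented, and in
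Lemma~\ref{lem:arity}(3). We now let kinds and their relations be arbitrary ambient
types, and do without that item. Relations on arities still have represented values,
by \eqref{eq:univrel} and Lemma~\ref{lem:closure}. This is all that
Lemma~\ref{lem:rel} and Theorem~\ref{thm:abstraction} need from the relation on a
motive. Lemma~\ref{lem:weakind} involves plain motives only.

One point remains. We need solutions over an inductive type $W'$ for a motive
$T\,w:=(X\,w\to\VV_0)$, with $X:W'\to\VV_0$, and methods $m$. They can then be made
strict by Lemma~\ref{lem:strict}. The path types of $T$ are represented, so
$\Sol(T,m)$ is a proposition by Lemmas~\ref{lem:alg}(1) and~\ref{lem:weakind}. We may
therefore assume that $X$ and the parameters of $W'$ are related to terms. Each tuple of
terms that can be passed to a method is related to a unique tuple of arguments for $m$,
by Lemma~\ref{lem:arity}(1). The value of $m$ there is merely related to a term, by
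Lemma~\ref{lem:arity}(2). By (E1), we may thus assume that $m$ is related to methods
$m^\circ$ of $\CC$.

Let $s^\circ$ be the section defined in $\CC$ by $m^\circ$, and let $s$ be the section of
$T$ related to it. For $a\sim x$ and $f\sim g$, both $s(c'\,x\,g)$ and
$m\,x\,g\,(s\circ g)$ are related to the term $s^\circ(c^\circ\,a\,f)$. They are equal, by
functionality. Their path type is modal, so (R2) extends these equations to all $x$ and
$g$. Non-recursive constructors are similar. Thus $s$ is a solution, and we have a model
of $\HH^-$ with a relational interpretation of $\St^-$.

Suppose that $\HH^-$ proves $\varphi$. Given terms $x_1,\dots,x_m$,
Lemma~\ref{lem:arity}(1) provides related elements of the $K_j'$. The proof of $\varphi$
turns them into elements of the $L_j'$ and of $A'$. By Lemma~\ref{lem:arity}(2), these
are merely related to terms. Hence $\|\Tm\,\varphi^\circ\|$ holds by (E1), and we
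conclude by (E3).\qed
\end{proof}

The induction principle of Example~\ref{ex:nat} has this shape, and so does any plain
goal about type variables. The types involved need not be sets.

\section{Conclusion}\label{sec:concl}

For second-order statements, univalence amounts exactly to function extensionality and
descent. Trocq~\cite{trocq} and univalent parametricity~\cite{tts} produce explicit
terms for individual transport steps. Theorem~\ref{thm:main} complements them by
covering all proofs. Our relational interpretation follows theirs in attaching extra
structure to the relation on a universe. It differs in relating two models, and in
asking for one direction of functionality only up to a modality.

Several ingredients have earlier counterparts. That a univalent classifier gives
descent is standard, see for instance~\cite[Appendix~A]{sv}. The converse for
presentable $\infty$-categories is due to Rezk and Lurie~\cite{rezk,htt}. Univalent
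completions were built in simplicial sets by van den Berg and Moerdijk~\cite{vdbm}, and
Theorem~\ref{thm:completion} adapts an idea of Rijke~\cite{join}. The assignment
$A\mapsto|A|$ plays the role of localizing $\CC$ and applying the Yoneda embedding, so
Lemma~\ref{lem:idpi} is an internal counterpart of a theorem of
Kapulkin~\cite{kapulkin}. Strict models have been extracted from $\infty$-categories
with univalent classifiers by Cherradi~\cite{cherradi}, by
Petrowitsch~\cite{petrowitsch}, and by Maruyama, whose work is discussed
in~\cite{petrowitsch}. Like ours, these constructions rest on simplicial
presheaves. We gave a direct one because it must stay related to the syntax of a
non-univalent theory, including its inductive types. Conservativity results in the
line of Hofmann~\cite{hofmann}, such as those of Bocquet~\cite{bocquet}, concern the
addition of judgmental equalities. To our knowledge, no exact axiomatization of the
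second-order consequences of univalence was available before.

Our proof is semantic, uses inaccessible cardinals, and has not been machine-checked.
It shows that a proof without univalence exists and can be found by search, but gives
no bound on its size. One question is left open. We do not know whether descent can be
dropped for plain statements about type variables that mention no coequalizer, when
proofs may use recursion into types such as $\U_0\to\U_0$. Without a completion, we
cannot show that such a type is covered by a type of terms, as the proof of
Theorem~\ref{thm:nodescent} would require.

\end{document}
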